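\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Minimal geodesics and wide covers for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of Bartels' theorem that a relatively
hyperbolic group acts finitely $\calp$-amenably on its boundary. The required
covers come from a stopping rule for lexicographically minimal geodesics.
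No flow space and no dimension theory are used.
\end{abstract}

\maketitle

\section*{Introduction}

The proof of the Farrell--Jones Conjecture for hyperbolic groups has an algebraic
half~\cite{BL,BLR-K} and a geometric half~\cite{BLR-cover}. The geometric half
supplies equivariant open covers of bounded dimension that are arbitrarily wide in
the direction of the group. Bartels~\cite{Ba} constructed such covers for
relatively hyperbolic groups. The purpose of this paper is to give a simpler
proof of his result.

\begin{theorem*}[Bartels]
Suppose that the countable group $G$ is hyperbolic relative to $P_1,\dots,P_n$,
with boundary $\Delta$. Write $\calp$ for the family formed by the virtually
cyclic subgroups of $G$ and the subgroups of conjugates of the $P_i$.
Then $G$ acts finitely $\calp$-amenably on $\Delta$.
\end{theorem*}

\noindent
We prove this, with an explicit bound on the dimension, as
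Theorem~\ref{thm:main}. The hypotheses are those of~\cite{Ba}. In particular $G$
may have torsion, and the $P_i$ need not be finitely generated. The application
to the Farrell--Jones Conjecture is derived from the theorem in~\cite{Ba}, and we
have nothing to add to that derivation.

\subsection*{Wide covers}
Let $\calf$ be a family of subgroups of $G$. An open subset $U$ of a $G$-space is
an \emph{$\calf$-subset} if it is invariant under some $F \in \calf$ and disjoint
from $gU$ for all $g \notin F$.

\begin{definition}[\cite{Ba}] \label{def:amenable}
An action of $G$ on $X$ is \emph{$N$-$\calf$-amenable} if for each finite
$S \subseteq G$ the space $G \times X$, with the diagonal action, has a
$G$-invariant cover $\calu$ by open $\calf$-subsets such that
\begin{enumerate}
\item no point lies in more than $N+1$ members of $\calu$;
\item each set $S \times \{x\}$, $x \in X$, lies in a member of $\calu$.
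\end{enumerate}
If this holds for some $N$, the action is \emph{finitely $\calf$-amenable}.
\end{definition}

\subsection*{Earlier proofs}
The constructions in~\cite{BLR-cover,Ba} descend from the geodesic flow method of
Farrell and Jones~\cite{FJ}. In~\cite{Ba} there is a coarse flow space for each
bound on angles. One shows that $\Delta$ is finite dimensional, builds long thin
covers of the flow space by induction on the dimension (compare~\cite{KR}), pulls
them back by flowing for a long time, and extends them to open sets of
$G \times \Delta$. This takes care of the geodesics with small angles. The other
geodesics require a second construction, which uses three thresholds for angles.
Bartels and Bestvina~\cite{BB} turned this scheme into a set of axioms, keeping
both the flow space and the division into two parts.

Here a single construction treats all of $G \times \Delta$, and the dimension of
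the cover is bounded by counting. Apart from elementary hyperbolic geometry, we
quote only a reformulation of fineness and the basic properties of the topology
on $\Delta$, both from Bowditch~\cite{Bo}.

\subsection*{A stopping rule}
We outline the argument for a hyperbolic group. It is enough to attach a label to
each pair $(g,\xi)$, equivariantly but not necessarily continuously, such that
the labels have cyclic isotropy and only boundedly many of them occur when $g$
ranges over a prescribed finite set and $\xi$ over a small open set.

Consider the lexicographically minimal geodesic rays from the finite set to
$\xi$. After at most $T$ steps, each of them continues as one of boundedly many
rays. Here $T$ depends on the finite set, but the number of rays does not. Now
read the word of a ray through a window of length $T^2$. After an initial delay,
stop at the first position whose window is lexicographically least among those at
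most $T$ steps away. The label is the place where we stop, unless the window is
periodic with period at most $T$. In that case the label is the periodic line
extending the window. Two possible stopping positions at distance at most $T$ have
the same window, and therefore give the same line. So there are only boundedly
many labels. A label depends on only a finite part of the ray, so moving $\xi$
slightly creates no new ones.

\subsection*{Peripheral subgroups}
For a relatively hyperbolic group the alphabet becomes infinite, and geodesics may
end at a vertex. We add one clause to the rule: stop at a large letter or at the
end of the geodesic, and use the current vertex as the label. This is where the
peripheral subgroups appear as isotropy groups.

\subsection*{Sources of the method}
The closest earlier argument is due to Naryshkin and Vaccaro~\cite{NV}. They
observed that lexicographically minimal rays in a hyperbolic group have boundedly
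many tails. Combining this with a result on the shift from~\cite{CJMST}, they
showed that the boundary action has finite Borel asymptotic dimension. Related
Borel results for infinite alphabets are in~\cite{Oy}. Our task is to obtain open
covers, to control their isotropy groups, and to include the parabolic points.

Cutting a word at well separated positions, away from its periodic stretches, is
the idea of Krieger's marker lemma~\cite{Kr}. The use of local extrema as cut
points is known from data compression~\cite{BBG}. Stopping at the first large
angle is taken from~\cite{Ba}. Lemmas~\ref{lem:near}, \ref{lem:large}
and~\ref{lem:limit} adapt standard arguments for fine hyperbolic graphs;
compare~\cite[Sec.~2]{Oz}, \cite[Sec.~2]{DY} and~\cite[Sec.~2]{Ba}.
Proposition~\ref{prop:labels} is an equivariant form of the usual passage between
two definitions of asymptotic dimension; compare~\cite[Sec.~3]{CJMST}. All of
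these statements are proved below.

\section{From labels to covers} \label{sec:labels}

In this section $G$ is a group acting by homeomorphisms on a compact metric space
$(X,d_X)$, and $\calf$ is a family of subgroups of $G$.

\begin{proposition} \label{prop:labels}
Assume that for each non-empty finite $B \subseteq G$ there are a $G$-set $I$ and
a $G$-map $f \colon G \times X \to I$, not necessarily continuous, such that
\begin{enumerate}
\item the setwise stabilizer of each non-empty finite subset of $I$ is in $\calf$;
\item each $x \in X$ has a neighborhood $O$ with $|f(B \times O)| \leq N+1$.
\end{enumerate}
Then the action of $G$ on $X$ is $N$-$\calf$-amenable.
\end{proposition}

\begin{proof}
Let $S \subseteq G$ be finite. We may assume $1 \in S = S^{-1}$. Put $n := N+1$
and $B := S^{2n}$, and take $f$ as in the assumption. By Lebesgue's lemma there is
$\rho > 0$ such that $|f(B \times O)| \leq n$ for every ball $O$ of radius $\rho$.
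Choose $\varepsilon > 0$ such that $d_X(g^{-1}x,g^{-1}y) < \varepsilon$ with
$g \in B$ implies $d_X(x,y) < \rho/(2n)$. Call $(g,x)$ and $(h,y)$
\emph{adjacent} if
\[
  g^{-1}h \in S, \qquad d_X(g^{-1}x,g^{-1}y) < \varepsilon, \qquad
  d_X(h^{-1}x,h^{-1}y) < \varepsilon .
\]
This relation is reflexive, symmetric and $G$-invariant. The points adjacent to
$(g,x)$ form an open set containing $gS \times \{x\}$.

For $z \in G \times X$ let $\Sigma_r(z)$ be the set of values of $f$ at the points
that can be reached from $z$ in at most $r$ steps of adjacency. A chain of at most
$2n$ steps from $(1,x)$ stays in $B \times O$, where $O$ is the $\rho$-ball around
$x$. By equivariance, $|\Sigma_{2n}(z)| \leq n$ for all $z$.

For $\sigma \subseteq I$ of cardinality $m \in \{1,\dots,n\}$ let $U_\sigma$ be
the interior of
\[
  \{ z \in G \times X \mid \Sigma_{2m-1}(z) = \sigma \}.
\]
Then $gU_\sigma = U_{g\sigma}$, and distinct sets $\sigma$ of the same cardinality
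give disjoint sets $U_\sigma$. So each $U_\sigma$ is an $\calf$-subset, and no
point lies in more than $n$ of them.

Given $z = (g,x)$, let $m \geq 0$ be least with $|\Sigma_{2m}(z)| \leq m$. Then
$1 \leq m \leq n$ and $|\Sigma_{2m-2}(z)| \geq m$. Hence $\Sigma_{2m-2}(z)$ and
$\Sigma_{2m}(z)$ are the same set $\sigma$, and $|\sigma| = m$. If $z'$ is
adjacent to $z$, then
\[
  \Sigma_{2m-2}(z) \subseteq \Sigma_{2m-1}(z') \subseteq \Sigma_{2m}(z),
\]
so $\Sigma_{2m-1}(z') = \sigma$. Thus $gS \times \{x\} \subseteq U_\sigma$, and
the $U_\sigma$ form the required cover.
\end{proof}

\section{Routes in a fine hyperbolic graph} \label{sec:routes}

From now on the countable group $G$ acts on a connected, fine, hyperbolic
simplicial graph $\Gamma$, with finite edge stabilizers and finitely many orbits
of edges. Here \emph{fine} means that each edge lies on only finitely many
circuits of any given length. The groups $P_1,\dots,P_n$ represent the conjugacy
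classes of stabilizers of vertices of infinite valency. This is the definition of
relative hyperbolicity used in~\cite{Ba}.

We write $V$ for the vertex set, $d$ for the path metric and $\partial\Gamma$ for
the Gromov boundary, and set $\Delta_+ := V \cup \partial\Gamma$. The boundary
$\Delta$ is obtained from $\Delta_+$ by deleting the vertices of finite valency.
We assume that $\Gamma$ has an edge, since otherwise $\Delta$ is empty. Our
convention is that $0 \in \IN$.

\subsection*{Standard facts}
An \emph{arc} is an edge path without repeated vertices. Fineness is equivalent to
the following condition~\cite[Prop.~2.1]{Bo}.
\begin{itemize}
\item[(F)] Two vertices are joined by only finitely many arcs of any given length.
\end{itemize}

A finite or infinite geodesic $c(0),c(1),\dots$ has an endpoint in $\Delta_+$. We
fix an integer $\delta \geq 1$ with the following property.
\begin{itemize}
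\item[(H)] If the geodesics $c,c'$ have the same endpoint and
  $d(c(0),c'(0)) \leq R$, then each vertex $c(n)$ with $n \geq R+\delta$ is within
  distance $\delta$ of a vertex of $c'$.
\end{itemize}
If finite triangles are $\delta_0$-slim, any integer $\delta > 2\delta_0$ will do.
To see this, join $c(0)$ to $c'(0)$, and in the case of rays also join $c(m)$ to
$c'(m)$ for a very large $m$. The resulting triangle or quadrilateral is
$2\delta_0$-slim, and the added sides are at distance more than $2\delta_0$ from
$c(n)$.

Bowditch's topology~\cite[Sec.~8]{Bo} makes $\Delta_+$ a compact metrizable
$G$-space in which $V$ is dense and $\Delta$ is closed. A neighborhood basis at
$\eta$ is indexed by the finite sets $V_0 \subseteq V \setminus \{\eta\}$: take
the set of all $\xi$ such that every geodesic between $\eta$ and $\xi$ misses
$V_0$. Replacing ``every'' by ``some'' also gives a neighborhood basis. This yields
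two criteria for convergence.
\begin{itemize}
\item[(T1)] Let $c$ be a geodesic ray to $\eta \in \partial\Gamma$. If there are
  geodesics to $\xi_i$ that share with $c$ initial segments of length tending to
  infinity, then $\xi_i \to \eta$.
\item[(T2)] Let $\eta \in V$. If there are geodesics $c_i$ from $\eta$ to $\xi_i$
  such that each vertex $v \neq \eta$ lies on $c_i$ for only finitely many $i$,
  then $\xi_i \to \eta$.
\end{itemize}
In (T1) the Gromov products of $\xi_i$ and $\eta$ tend to infinity, so the
geodesics between these points eventually miss any given finite set. Criterion
(T2) is immediate from the second neighborhood basis.

\subsection*{Arrows and letters}
To describe geodesics by words we need a free action. Choose representatives
$\epsilon_1,\dots,\epsilon_r$ for the orbits of oriented edges. The elements of
$E := G \times \{1,\dots,r\}$ are called \emph{arrows}, and the arrow $e = (g,i)$
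\emph{lies over} the edge $g\epsilon_i$. We write $e^-$ and $e^+$ for the initial
and terminal vertex of this edge. The action of $G$ on $E$ is free with finitely
many orbits. Over each oriented edge lies a finite non-empty set of arrows.

The arrows $e,e'$ are \emph{consecutive} if $e^+ = (e')^-$. There are countably
many orbits of consecutive pairs. We number them by distinct elements of $\IN$ and
call the number of its orbit the \emph{letter} of the pair. By freeness, the
letter and either arrow of the pair determine the other arrow.

\begin{definition}
A \emph{route} is a finite or infinite sequence $c = (e_0,e_1,\dots)$ of
consecutive arrows such that the vertices $c(n) := e_n^+$ form a geodesic. It goes
\emph{from} $e_0$ \emph{to} the endpoint of this geodesic. Let $a_n(c)$ be the
letter of $(e_n,e_{n+1})$, and put $a_n(c) := \infty$ if there is no $e_{n+1}$.
The \emph{word} of $c$ is the point $(a_n(c))_{n \in \IN}$ of the compact
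metrizable space $\Omega := (\IN \cup \{\infty\})^{\IN}$.
\end{definition}

Note that the edge under $e_0$ is not required to extend the geodesic backwards.
The arrow $e_0$ only serves as a frame of reference: together with the word it
determines the route.

\subsection*{Bottlenecks}
For an arrow $e$ let $Q(e)$ be the set of arrows that lie, with either
orientation, over an edge of some arc of length at most $8\delta+1$ from $e^-$ to
$e^+$. By (F), and because there are finitely many orbits of arrows,
\[
  k := \max_{e \in E} |Q(e)| < \infty .
\]

\begin{lemma} \label{lem:near}
Let $c = (e_0,e_1,\dots)$ and $c' = (e'_0,e'_1,\dots)$ be routes with the same
endpoint and $d(c(0),c'(0)) \leq R$. Suppose that $e_{n+1}$ exists, and that
$n \geq R+2\delta$ or $n = R = 0$. Then $e'_{j+1} \in Q(e_{n+1})$ for some $j$
with $0 \leq j \leq n+R$.
\end{lemma}

\begin{proof}
Let $K$ be the set of vertices at distance at most $n$ from $c(0)$. There is a
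path of length at most $2\delta$ from $c(n)$ to $c'$ with all its vertices in $K$.
If $n = R = 0$, take the constant path. Otherwise go back to $c(n-\delta)$ and
use~(H). There is also a path of length at most $2\delta$ from $c(n+1)$ to $c'$
that misses $K$: go forward to $c(n+1+\delta)$ and use~(H), or stop at the common
endpoint if that comes first.

The ends of these two paths are joined by a segment of $c'$ of length at most
$4\delta+1$. Concatenate the three paths and erase loops. The result is an arc of
length at most $8\delta+1$ from $c(n)$ to $c(n+1)$. One of its edges has exactly
one vertex in $K$. This edge belongs to neither of the first two paths, so it is
of the form $\{c'(j),c'(j+1)\}$. It meets $K$, and therefore $j \leq n+R$.
\end{proof}

For a set $A$ of arrows put $A^+ := \{ e^+ \mid e \in A\}$.

\begin{lemma} \label{lem:large}
Let $A$ be a non-empty finite set of arrows and let $M \in \IN$. There is
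$\Theta \in \IN$ such that, whenever $c$ is a route from $A$ and
$\Theta < a_n(c) < \infty$, every path of length at most $M$ from $c(n+1)$ to
$A^+$ contains $c(n)$.
\end{lemma}

\begin{proof}
Let $c = (e_0,e_1,\dots)$ be a route from $A$, and let $q$ be an arc of length at
most $M$ from $c(n+1)$ to $A^+$ that misses $c(n)$. We show that this leaves only
finitely many possibilities for $a_n(c)$. If $R$ is the diameter of $A^+$, then
$n+1 \leq M+R$.

Suppose that $q$ contains a vertex $c(i)$ with $i < n$, and take the first such
vertex along $q$. Go from $c(n)$ to $c(n+1)$, along $q$ to $c(i)$, and along $c$
to $c(n-1)$. This is an arc of length at most $2M+R$ from $e_n^+$ to $e_n^-$, and
$e_{n+1}$ lies over its first edge. By~(F), each $e_n$ allows only finitely many
such $e_{n+1}$. There are finitely many orbits of arrows, so only finitely many
letters arise.

Otherwise $c(0),\dots,c(n+1)$ followed by $q$ is an arc of length at most $2M+R$
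with both ends in $A^+$. By~(F) there are finitely many such arcs. Each of
$e_n,e_{n+1}$ lies over one of them or belongs to $A$. Again only finitely many
letters arise.
\end{proof}

The next proposition says that routes with a common endpoint pass through a
bottleneck whose size does not depend on $A$. They do so after a bounded time, and
no later than at their first large letter.

\begin{proposition} \label{prop:bottleneck}
For each non-empty finite set $A$ of arrows there are integers $T \geq 1$ and
$\Theta \geq 0$ with the following property. For each $\xi \in \Delta_+$ there is
a set $Q$ of at most $2k$ arrows such that every route $c = (e_0,e_1,\dots)$ from
$A$ to $\xi$ has an index $j \leq T$ for which
\begin{enumerate}
\item $a_i(c) \leq \Theta$ for all $i < j$;
\item either $e_j$ is the last arrow of $c$, or $e_{j+1} \in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the diameter of $A^+$, put $T := 2R+2\delta$, and take $\Theta$ from
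Lemma~\ref{lem:large} with $M := 5T$. For a route $c$ let $t(c)$ be the least $n$
with $a_n(c) > \Theta$, or $\infty$ if there is none. If $t(c) \leq T$ and $c$
ends at the index $t(c)$, we take $j := t(c)$. The remaining routes from $A$ to
$\xi$ fall into two classes. Each non-empty class will contribute one set $Q(e)$
to $Q$.

\emph{Routes with $t(c) > T$.} Fix one such route $c = (e_0,e_1,\dots)$ and put
$n := R+2\delta$. By Lemma~\ref{lem:near}, each route $c' = (e'_0,e'_1,\dots)$ of
this class has $e'_{j+1} \in Q(e_{n+1})$ for some $j \leq n+R = T < t(c')$.

\emph{Routes with $t(c) \leq T$ that continue beyond the index $t(c)$.} Choose
$c = (e_0,e_1,\dots)$ in this class such that $w := c(t(c))$ is as close to $A^+$
as possible, and put $n := t(c)$. Let $c' = (e'_0,e'_1,\dots)$ be any route of the
class, and put $n' := t(c')$. We claim that $w = c'(j)$ for some $j \leq n'$.

Go along $c$ from $c(n+1)$ to $c(T+\delta+1)$ and cross to $c'$ using~(H), or stop
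at the common endpoint if that comes first. So far we have missed $w$. Now return
along $c'$ to $c'(0)$. The whole path has length at most
\[
  (T+\delta) + \delta + (R+T+2\delta+1) \leq 5T,
\]
so it contains $w$ by Lemma~\ref{lem:large}. Hence $w = c'(j)$ for some $j$, and
$j \leq R+T$.

Suppose that $j > n'$. Go along $c'$ from $c'(n'+1)$ to $w$, and then by a
shortest path to $A^+$. This path has length at most $R+2T \leq 5T$. It misses
$c'(n')$, because its vertices after $w$ are strictly closer to $A^+$ than $w$ is,
and $c'(n')$ is not. This contradicts Lemma~\ref{lem:large} and proves the claim.

Finally, apply the case $n = R = 0$ of Lemma~\ref{lem:near} to the routes
$(e_n,e_{n+1},\dots)$ and $(e'_j,e'_{j+1},\dots)$. It gives
$e'_{j+1} \in Q(e_{n+1})$.
\end{proof}

\subsection*{Minimal routes}
The routes from a given arrow to a given vertex all have the same length $m$, and
the lexicographic order on $\IN^m$ is a well-order. So exactly one of these routes
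has the least word. We call it \emph{minimal}.

Every segment $(e_i,\dots,e_j)$ of a minimal route is minimal. Otherwise we could
replace it by the minimal route from $e_i$ to $e_j^+$. The result would be a route
with the same first arrow and the same endpoint, with the same letters before the
index $i$, and with a smaller block of letters at the indices $i,\dots,j-1$.

An infinite route is called \emph{minimal} if all its finite segments are minimal.
Translates of minimal routes are minimal, and so are their tails
$(e_j,e_{j+1},\dots)$.

\begin{lemma} \label{lem:few}
There are at most $k$ minimal routes from an arrow $e$ to a point
$\xi \in \Delta_+$.
\end{lemma}

\begin{proof}
We may assume $\xi \in \partial\Gamma$. Suppose that there are $k+1$ such routes.
Choose $m$ so that their initial segments up to the index $m$ are pairwise
distinct. Let $(e_0,e_1,\dots)$ be one of the routes and put $n := m+8\delta+1$.
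By Lemma~\ref{lem:near} each of the routes contains an arrow of $Q(e_{n+1})$, so
two of them contain the same arrow $e' \in Q(e_{n+1})$. In both, the index of $e'$
is $d(e^+,(e')^+) \geq m$. Their initial segments up to $e'$ are minimal routes
from $e$ to the same vertex, so they coincide. This contradicts the choice of $m$.
\end{proof}

\begin{lemma} \label{lem:limit}
Let $c_i$ be minimal routes from an arrow $e$ to points $\xi_i$, and suppose that
$\xi_i \to \xi$ in $\Delta_+$. Then there are a minimal route $c$ from $e$ to
$\xi$ and a subsequence along which the words of the $c_i$ converge to some
$a \in \Omega$, such that $a$ agrees with the word of $c$ up to and including the
first entry $\infty$ (everywhere, if there is no such entry).

In particular, since $V$ is dense in $\Delta_+$, there is a minimal route from any
arrow to any point of $\Delta_+$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the words converge to some $a \in \Omega$. Let
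$m$ be the least index with $a_m = \infty$, or $m := \infty$ if there is none. For
each finite $n \leq m$ the arrow of $c_i$ with index $n$ eventually exists and is
independent of $i$. These arrows $e_n$ form a minimal route $c$ whose word is as
claimed. Let $\eta$ be its endpoint. It suffices to show $\xi_i \to \eta$, since
then $\eta = \xi$.

If $m = \infty$, this is~(T1). If $m < \infty$, then for large $i$ the vertices
$c_i(m),c_i(m+1),\dots$ form a geodesic from $\eta$ to $\xi_i$. Suppose that it
contains a given vertex $v \neq \eta$. Then the arrow of $c_i$ following $e_m$
lies over one of the finitely many geodesics from $\eta$ to $v$. So $a_m(c_i)$ is
bounded by an integer independent of $i$. As $a_m(c_i) \to \infty$, this happens
for only finitely many $i$, and~(T2) applies.
\end{proof}

\section{The stopping rule} \label{sec:stop}

We keep the notation of Section~\ref{sec:routes}, in particular the constant $k$.
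Let $\calp$ be the family from the introduction.

\begin{theorem} \label{thm:main}
The group $G$ acts $N$-$\calp$-amenably on $\Delta$, where $N = 8k^2$.
\end{theorem}

We will verify the assumptions of Proposition~\ref{prop:labels}. Fix an arrow
$e_*$ and a non-empty finite set $B \subseteq G$. Put $A := Be_*$, take $T$ and
$\Theta$ from Proposition~\ref{prop:bottleneck}, and put $\ell := T^2$. An element
of $\IN \cup \{\infty\}$ is \emph{small} if it is at most $\Theta$, and
\emph{large} otherwise.

\subsection*{Markers}
The \emph{window} of a word $a \in \Omega$ at $n$ is
$u_n := (a_n,\dots,a_{n+\ell-1})$. We order windows lexicographically.

\begin{definition}
An index $n \geq T$ is a \emph{marker} of $a$ if the windows
$u_{n-T},\dots,u_{n+T}$ have only small entries and none of them is less than
$u_n$. The \emph{stopping time} $s(a)$ is the least $n$ such that
\begin{enumerate}
\item[(i)] $a_n$ is large, or
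\item[(ii)] $n > 2T$ and $n$ is a marker.
\end{enumerate}
The two cases exclude each other. The markers and the stopping time of a route are
those of its word.
\end{definition}

\begin{lemma} \label{lem:stop}
The stopping time is finite. The stopping time and the case in which it occurs are
locally constant on $\Omega$, and they do not depend on the entries after the
first large one.
\end{lemma}

\begin{proof}
Finiteness is clear if $a$ has a large entry. If not, then only finitely many
different windows occur. Take the least window that occurs infinitely often. Each
sufficiently late occurrence of it is a marker.

The stopping time and its case are determined by the numbers
$\min\{a_n,\Theta+1\}$ with $n < s(a)+T+\ell$, and each of these is locally
constant. Finally let $a_t$ be the first large entry, so that $s(a) \leq t$. If
the test whether $n \leq t$ is a marker involves an entry after $a_t$, then it also
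involves $a_t$, and so it fails regardless of the later entries.
\end{proof}

\subsection*{Labels}
A \emph{line} is a bi-infinite sequence of consecutive arrows whose sequence of
letters has a period $p \leq T$. Lines are considered up to a shift of the
indices, and they are not required to be geodesic. Let $\call$ be the $G$-set of
lines, and put
\[
  I := V \sqcup E \sqcup \call .
\]

A sequence of $\ell+1$ consecutive arrows is a segment of at most one line.
Indeed, if two lines with periods $p,p' \leq T$ contain it, then their sequences
of letters have the common period $pp' \leq \ell$ and agree in $\ell$ successive
places. So all their letters agree, and hence so do all their arrows.

\begin{definition}
Let $c = (e_0,e_1,\dots)$ be a route. For a marker $n$ of $c$ let $\mu_n(c)$ be the
line containing the segment $(e_n,\dots,e_{n+\ell})$ if there is one, and let
$\mu_n(c) := e_n$ otherwise. If $s$ is the stopping time of $c$, then the
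\emph{label} of $c$ is
\[
  \lambda(c) := \begin{cases}
     c(s) & \text{in case (i),} \\
     \mu_s(c) & \text{in case (ii).}
  \end{cases}
\]
\end{definition}

Thus $\lambda$ is a $G$-map from the set of routes to $I$.

\begin{lemma} \label{lem:close-markers}
If $n < n' \leq n+T$ are markers of a route $c = (e_0,e_1,\dots)$, then
$\mu_n(c) = \mu_{n'}(c)$.
\end{lemma}

\begin{proof}
Neither of the windows $u_n$, $u_{n'}$ is less than the other, so they are equal.
Put $p := n'-n$. Since $a_n(c) = a_{n'}(c)$, there is $g \in G$ with
$ge_n = e_{n'}$. An arrow and a letter determine the next arrow, so
$ge_i = e_{i+p}$ for $n \leq i \leq n+\ell$. Hence the translates of
$(e_n,\dots,e_{n'-1})$ by the powers of $g$ fit together to form a line that
contains $(e_n,\dots,e_{n'+\ell})$. This line is both $\mu_n(c)$ and $\mu_{n'}(c)$.
\end{proof}

\begin{lemma} \label{lem:isotropy}
The setwise stabilizer of a non-empty finite set $\sigma \subseteq I$ is in
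$\calp$.
\end{lemma}

\begin{proof}
If $\sigma$ consists of one vertex, its stabilizer is finite or conjugate to some
$P_i$. Otherwise it suffices to show that the pointwise stabilizer $H$ of
$\sigma$, which has finite index in the setwise stabilizer, is finite or cyclic.

If $\sigma$ contains an arrow, then $H$ is trivial. If $\sigma$ contains two
vertices, then $H$ acts freely on the finite non-empty set of arrows over the
geodesics between them, so $H$ is finite. Suppose that $\sigma$ contains a line
$(e_i)_{i \in \IZ}$. The pairs $(g,m)$ with $ge_i = e_{i+m}$ for all $i$ form a
subgroup of $G \times \IZ$. By freeness it embeds in $\IZ$, and it maps onto the
stabilizer of the line. So $H$ is cyclic.
\end{proof}

\subsection*{Counting labels}
For $\xi \in \Delta$ let $\Lambda(\xi)$ be the set of labels of the minimal routes
from $A$ to $\xi$.

\begin{proposition} \label{prop:count}
We have $|\Lambda(\xi)| \leq 8k^2+1$ for all $\xi \in \Delta$.
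\end{proposition}

\begin{proof}
Take $Q$ from Proposition~\ref{prop:bottleneck}. Let $c = (e_0,e_1,\dots)$ be a
minimal route from $A$ to $\xi$, let $j \leq T$ be the index given by that
proposition, and let $s$ be the stopping time of $c$. Then $s \geq j$. If $e_j$ is
the last arrow of $c$, then $\lambda(c) = \xi$.

Otherwise the tail $r := (e_{j+1},e_{j+2},\dots)$ is a minimal route from $Q$ to
$\xi$. By Lemma~\ref{lem:few} there are at most $2k^2$ possibilities for $r$. We
show that each of them allows at most four values of $\lambda(c)$.

Suppose that $c$ stops in case (i). If $s = j$, then $\lambda(c)$ is the initial
vertex $e_{j+1}^-$ of the first arrow of $r$. If $s > j$, then $\lambda(c) = r(n)$,
where $n$ is the first index with $a_n(r)$ large. This gives two values.

Suppose that $c$ stops in case (ii). Then $n := s-j-1 \geq T$, so $n$ is a marker
of $r$ and $\lambda(c) = \mu_n(r)$. By Lemma~\ref{lem:close-markers} all markers
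of $r$ in $[T,2T]$ give the same value. If $n > 2T$, then $n$ is the first marker
of $r$ beyond $2T$, since an earlier one would have stopped $c$ sooner. This gives
two more values.
\end{proof}

\begin{proposition} \label{prop:semicontinuous}
Each $\xi \in \Delta$ has a neighborhood $O$ in $\Delta$ such that
$\Lambda(\eta) \subseteq \Lambda(\xi)$ for all $\eta \in O$.
\end{proposition}

\begin{proof}
Otherwise there are $\xi_i \to \xi$ and minimal routes $c_i$ from $A$ to $\xi_i$
with $\lambda(c_i) \notin \Lambda(\xi)$. As $A$ is finite, we may assume that all
$c_i$ have the same first arrow. Pass to a subsequence and take a minimal route
$c = (e_0,e_1,\dots)$ to $\xi$ as in Lemma~\ref{lem:limit}. By
Lemma~\ref{lem:stop}, for large $i$ the routes $c_i$ and $c$ stop at the same time
$s$ and in the same case. For large $i$ they also share the arrows $e_0,\dots,e_s$
in case~(i), and the arrows $e_0,\dots,e_{s+\ell}$ in case~(ii), since the letters
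between these arrows of $c$ are finite. Hence
$\lambda(c_i) = \lambda(c) \in \Lambda(\xi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:limit} we can choose, for each $\xi \in \Delta$, a minimal route
$c_\xi$ from $e_*$ to $\xi$. Define a $G$-map
\[
  f \colon G \times \Delta \to I, \qquad f(g,\xi) := \lambda(g\,c_{g^{-1}\xi}).
\]
For $g \in B$ the route $g\,c_{g^{-1}\xi}$ is minimal and goes from $A$ to $\xi$,
so $f(g,\xi) \in \Lambda(\xi)$. By Propositions~\ref{prop:count}
and~\ref{prop:semicontinuous}, each $\xi \in \Delta$ has a neighborhood $O$ with
$|f(B \times O)| \leq 8k^2+1$. The constant $k$ does not depend on $B$. Together
with Lemma~\ref{lem:isotropy}, this verifies the assumptions of
Proposition~\ref{prop:labels} for $N = 8k^2$.
\end{proof}

\end{document}
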